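# Exponential Fermi acceleration in rotating rectangular billiards due to repeated captures into resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle in a uniformly rotating rectangle whose sides vary periodically. We prove that trajectories with exponentially growing energy exist if and only if the angular velocity is nonzero and the aspect ratio is not constant. In that case every growth law with a sufficiently small logarithmic derivative is also realized. If the aspect ratio rises and falls once per period by a factor $R$, the asymptotic energy gain per period is at most $(1+R)^4/(16R^2)$, and this constant is sharp.

**A fast particle in a rotating box can be captured into a resonance, and its actions then change by a finite factor. We prove that such captures can be prescribed for all time. Alternating between two resonances then multiplies the energy by a fixed factor in every period of the wall motion.**

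## I. Introduction

For a particle between two smoothly oscillating walls, and in a smoothly breathing circle, the energy stays bounded [1, 2]. Gelfreich and Turaev obtained exponentially accelerating billiard trajectories by switching between hyperbolic periodic orbits of the frozen table [3, 4]. Dettmann, Fain and Turaev proved energy growth for tables close to an ellipse, using its hyperbolic diameter [5]. In rectangles, exponential acceleration has been obtained by inserting moving slits [6, 7]. A plain rectangle has neither hyperbolic orbits nor slits, so these results do not apply to it.

The rotating rectangle with moving walls was studied by Itin, Neishtadt and Vasiliev [8], who described scattering on resonances and capture into them (see [9] for the general theory). Itin and Neishtadt [10] observed that kicks from two different resonances are not parallel in the action plane. They argued heuristically, with numerical support, that this gives unlimited diffusion when the sectors swept by low-order resonances overlap.

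Here we prove unlimited acceleration in this model, with no condition on the amplitude of the modulation or on low-order resonances. The growth is exponential, and we find its optimal rate. The use of two resonances comes from [10], but we replace scattering by capture. The proof is variational. Modifying the Lagrangian by a time-dependent closed one-form, and imposing constraints that turn out to be inactive, are ideas from the theory of connecting orbits [11, 12]. We adapt them to follow captured motion.

## II. The model

A particle of unit mass moves in the rectangle $|q_i|\le \ell_i(t)/2$, $i=1,2$, which rotates about its centre with constant angular velocity $\omega$. The lengths $\ell_i$ are positive, $T$-periodic and of class $C^2$. No smallness is assumed. Put
$$r=\ell_1/\ell_2,\qquad \rho=\log r,$$
and choose the origin of time at a minimum of $r$. Between impacts,
$$\ddot q_1=2\omega\dot q_2+\omega^2q_1,\qquad \ddot q_2=-2\omega\dot q_1+\omega^2q_2 .$$
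An impact reverses the normal velocity relative to the wall. At a corner both reflections occur, which for a right angle is the limit of the neighbouring trajectories.

Let $s$ be the 2-periodic function equal to $|x|-\frac12$ on $[-1,1]$, and let $\sigma=s'=\operatorname{sgn}\sin\pi x$. We unfold the billiard by $q_i=\ell_i s(x_i)$ and write $s_i=s(x_i)$, $\sigma_i=\sigma(x_i)$. The walls become the grid lines $x_i\in\mathbb Z$, and the reflection law becomes continuity of $\dot x$. Set
$$G=\operatorname{diag}(\ell_1^2,\ell_2^2),\qquad I=G\dot x,\qquad \beta=2\omega\ell_1\ell_2 .$$
Up to bounded terms, $|I_i|/\pi$ are the usual actions. Substitution gives
$$\dot I=F:=\beta\sigma_1\sigma_2\,\dot x^\perp+f(x,t),\qquad \dot x^\perp=(\dot x_2,-\dot x_1), \tag{1}$$
where $f=\nabla_xU-(0,\dot\beta s_1\sigma_2)$ is bounded and
$$U=2\omega\ell_1\dot\ell_2s_1s_2+\tfrac12\sum_i\ell_i(\omega^2\ell_i-\ddot\ell_i)s_i^2 .$$
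Equation (1) has the Lagrangian $\frac12\dot x\cdot G\dot x+\beta s_1\dot s_2+U$.

A *trajectory* is a curve with locally Lipschitz velocity that satisfies (1) almost everywhere. On grid lines we allow $\sigma_i\in[-1,1]$, so that the upper bounds below also cover sliding along a wall. The trajectories that we construct meet the walls transversally.

The kinetic energy $E$ in the fixed frame satisfies $\sqrt{2E}=|G^{1/2}\dot x|+O(1)$. Let $K_i=I_i^2/(2\ell_i^2)$ and $W=\ell_1\ell_2(K_1+K_2)$. Since $\dot x\cdot\dot x^\perp=0$,
$$\dot W=\dot\rho\,\ell_1\ell_2(K_2-K_1)+O(\sqrt W). \tag{2}$$
If $r$ is constant, (2) shows that $\sqrt W$ grows at most linearly. If $\omega=0$, then $\dot I$ is bounded. This proves the following.

**Proposition 1.** *If $\omega=0$ or $r$ is constant, then $E(t)=O(t^2)$ as $t\to\infty$ on every trajectory.*

## III. Passage through a sequence of resonances

Let $m,n$ be coprime positive integers. The resonance $m{:}n$ is the direction $\dot x_2/\dot x_1=m/n$. We call it *odd* if both $m$ and $n$ are odd. By Appendix A, the mean $\bar\sigma(c)$ of $\sigma_1\sigma_2$ along the line $mx_1-nx_2=c$ vanishes unless the resonance is odd. For an odd resonance,
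$$|\bar\sigma(c)|\le\frac1{mn},\qquad \bar\sigma(c)=\frac{(-1)^c}{mn}\quad(c\in\mathbb Z). \tag{3}$$

A *reduced motion* is a locally Lipschitz curve $P(t)$ with positive components, together with disjoint closed time intervals called *captures*. With $v=G^{-1}P$, we require:

1. $P$ is constant between captures.
2. On each capture, $v_2/v_1=m/n$ for an odd resonance, and $nP_1+mP_2$ is constant.
3. On each capture,
$$0<|\dot\rho|<|\omega|\Big(\frac1{n^2r}+\frac r{m^2}\Big). \tag{4}$$

The upper inequality in (4) is the condition in [10] for the resonant phase portrait to have an oscillatory domain.

Put $\zeta=P_2/P_1$. On a capture, $v=\nu(t)(n,m)$ and $\zeta=(m/n)r^{-2}$, while $\dot P$ is parallel to $(m,-n)$. Differentiating $\log\zeta$ gives
$$\dot P=\lambda k,\qquad k=\operatorname{sgn}(\dot\rho)\,(m,-n),\qquad \lambda=\frac{2|\dot\rho|\,\nu\,\ell_1\ell_2}{mn\,\big(\frac1{n^2r}+\frac r{m^2}\big)} . \tag{5}$$
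Thus (4) is equivalent to
$$0<\lambda<|\beta|\nu/(mn). \tag{6}$$
In words, the force needed to hold the resonance is less than the largest mean Coriolis force.

A *block* is a reduced motion on $[0,T]$ with finitely many captures, all inside $(0,T)$. A reduced motion on $[0,\infty)$ is *built from* a family of blocks if, on each period $[iT,(i+1)T]$, it is a time translate of a positive multiple of one of them.

**Theorem 1.** *For every finite family of blocks there are $N_0$ and $C$ with the following property. Let $P$ be built from this family, with $|P(t)|\ge N_0$ for all $t\ge0$, and let $x^0\in\mathbb R^2$. Then there is a trajectory with $x(0)=x^0$ and*
$$|I(t)-P(t)|\le C|P(t)|^{2/3}\qquad\text{for all }t\ge0 .$$

*Proof.* Positive constants $C,\kappa$ depend only on the billiard and the blocks. On a period $\Delta=[iT,(i+1)T]$ we write $N=|P(iT)|$. Then $|P|$ and the components of $v$ are comparable to $N$ on $\Delta$. On captures, so are $\lambda$, $\nu$ and $|\beta|\nu/(mn)-\lambda$. All estimates are uniform in $i$, because there are finitely many blocks.

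**Step 1: barriers.** Consider a capture $[a,b]$ and put $g=k\cdot G^{-1}k$. Differentiating $k\cdot v=0$ gives
$$k\cdot(G^{-1})^{\textstyle\cdot}P=-\lambda g\quad\text{on }[a,b]. \tag{7}$$
Just outside $[a,b]$, the left side equals $\frac d{dt}(k\cdot v)$, and by continuity it is at most $-\kappa N$.

Let $X(t)=\int_0^tv$. We can therefore fix $\delta>0$ so that the windows $\Omega=[a-\delta,b+\delta]$ are disjoint, each lies inside a period, and
$$k\cdot X(a)-k\cdot X(t)\ge\kappa N\operatorname{dist}(t,[a,b])^2\quad\text{on }\Omega. \tag{8}$$
The left side of (8) vanishes on $[a,b]$.

The Coriolis force at velocity $v$ is $\beta\sigma_1\sigma_2v^\perp=B\nu k$, where $B=\pm\beta\sigma_1\sigma_2$ with the sign used in $k$. By (3), we can choose $\mathcal C=2\mathbb Z$ or $\mathcal C=2\mathbb Z+1$ so that, at frozen time, $B$ has mean $|\beta|/(mn)$ on every line $k\cdot x=c$ with $c\in\mathcal C$. These lines will serve as barriers. Put $Q=\max_{[a,b]}|\beta|\nu$, and extend $\lambda$ by zero to $\Omega$.

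**Step 2: minimization.** Fix a positive integer $M$ and index the captures in $[0,MT]$ by $j$. Write $\varphi_j=k_j\cdot x$ and define
$$
\begin{aligned}
\mathcal A={}&\int_0^{MT}\Big[\tfrac12(\dot x-v)\cdot G(\dot x-v)+\beta s_1\dot s_2+U\Big]dt\\
&+\sum_j\int_{\Omega_j}\Big[2Q_j(\varphi_j-c_j)_+-\lambda_j(\varphi_j-c_j)\Big]dt .
\end{aligned}
$$
The integrands in the sum are at least $\lambda_j|\varphi_j-c_j|\ge0$. We minimize over $x\in H^1$ with $x(0)=x^0$, and also over the levels $c_j\in\mathcal C_j$. A minimizer exists by Appendix B.

Fix a period $\Delta$ and replace the minimizer on it by
$$\tilde x(t)=x(iT)+X(t)-X(iT)+(t-iT)w/T .$$
Choose $|w|\le2$ so that $l=\tilde x((i+1)T)-x((i+1)T)$ lies in $2\mathbb Z^2$. Translate the later part of the path by $l$, and each later level $c_j$ by $k_j\cdot l$. The contributions of the other periods do not change.

For each window in $\Delta$, take the smallest level in $\mathcal C_j$ that is at least $\max_{\Omega_j}k_j\cdot\tilde x$. By (8), this level differs from $k_j\cdot\tilde x$ by at most $C$ on the capture. Hence the new contribution of $\Delta$ is at most $CN$. Minimality and $|\beta s_1\dot s_2|\le C|\dot x|$ give
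$$\int_\Delta|\dot x-v|^2dt\le CN. \tag{9}$$

**Step 3: uniform closeness.** By Appendix B, $I$ is absolutely continuous and $|\dot I|\le C(|P|+|I|)$. Together with (9), this gives $|I|\le CN$ on $\Delta$, so $I-P$ is $CN$-Lipschitz there.

If $S=\max_\Delta|I-P|$, then $|I-P|\ge S/2$ on an interval of length at least $\kappa\min(1,S/N)$. So (9) yields
$$|I-P|\le CN^{2/3}\quad\text{on }\Delta. \tag{10}$$
For large $N_0$, both components of $\dot x$ are therefore at least $\kappa N$. Appendix B now gives
$$\dot I=F+\sum_j\gamma_j(t)k_j,\qquad 0\le\gamma_j\le2Q_j. \tag{11}$$
Here $\gamma_j=0$ outside $\Omega_j$ and wherever $\varphi_j<c_j$, while $\gamma_j=2Q_j$ at the times in $\Omega_j$ where $\varphi_j>c_j$.

**Step 4: the barriers are not reached.** Drop the index $j$. Let $\varphi$ attain its maximum over $\Omega$ at $t_*$, and suppose that $\varphi(t_*)\ge c$.

By (9), the oscillation of $\varphi-k\cdot X$ on $\Omega$ is at most $C\sqrt N$. By (8), the point $t'\in[a,b]$ nearest to $t_*$ satisfies $|t_*-t'|\le CN^{-1/4}$. Freeze $g,\beta,\nu,\lambda$ at $t'$ and put $\tau=2/\nu$. For large $N$, the interval $|t-t_*|\le\tau$ lies in $\Omega$. On this interval, (7), (10) and (11) give
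$$\dot x=\nu(n,m)+o(N),\qquad \ddot\varphi=g\,(B\nu-\lambda+\gamma)+o(N). \tag{12}$$

If $\varphi(t_*)>c$, then $\gamma=2Q$ near $t_*$. There $\ddot\varphi\ge g(Q-\lambda)+o(N)>0$, which is impossible at a maximum.

If $\varphi(t_*)=c$, then for $|\theta|\le\tau$ the point $x(t_*+\theta)$ is within $o(1)$ of $x(t_*)+\theta\nu(n,m)$. This segment lies on the barrier and crosses a bounded number of grid lines transversally. So the values of $\sigma_1\sigma_2$ on the path and on the segment differ only for a set of $\theta$ of measure $o(\tau)$.

Along the segment, $B$ is $\tau$-periodic with mean $|\beta|/(mn)$. The integral of a $\tau$-periodic function against $(\tau-|\theta|)_+$ is $\tau^2$ times its mean. Since $\gamma\ge0$, (12) and (6) give
$$
\begin{aligned}
\varphi(t_*+\tau)+\varphi(t_*-\tau)-2\varphi(t_*)&=\int_{-\tau}^{\tau}(\tau-|\theta|)\,\ddot\varphi(t_*+\theta)\,d\theta\\
&\ge g\tau^2\Big(\frac{|\beta|\nu}{mn}-\lambda+o(N)\Big)>0 .
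\end{aligned}
$$
This again contradicts maximality. Hence, for large $N_0$, all $\gamma_j$ vanish and the minimizer solves (1).

**Step 5: infinite time.** The bounds above do not depend on $M$. As $M\to\infty$, a subsequence of minimizers converges in $C^1$ on bounded intervals. The limit satisfies (10), so it meets the grid only at isolated times. The forces thus converge almost everywhere and boundedly, and the limit solves (1). ∎

## IV. Acceleration by two resonances

Take odd resonances $\alpha=m/n$ and $\alpha'=m'/n'$, and numbers $0<\zeta_-<\zeta_+$. Suppose that there are times $0<a<b<a'<b'<T$ such that:

- on $[a,b]$, $r^2$ increases from $\alpha/\zeta_+$ to $\alpha/\zeta_-$, and (4) holds for $m{:}n$;
- on $[a',b']$, $r^2$ decreases from $\alpha'/\zeta_-$ to $\alpha'/\zeta_+$, and (4) holds for $m'{:}n'$.

Start from $P(0)=(1,\zeta_+)$ and use these intervals as captures. The first lowers $\zeta$ to $\zeta_-$ and conserves $P_1(1+\alpha\zeta)$. The second restores $\zeta=\zeta_+$ and conserves $P_1(1+\alpha'\zeta)$. We obtain a block with
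$$P(T)=\Gamma P(0),\qquad \Gamma=\frac{(1+\alpha\zeta_+)(1+\alpha'\zeta_-)}{(1+\alpha\zeta_-)(1+\alpha'\zeta_+)} . \tag{13}$$
The numerator minus the denominator is $(\alpha-\alpha')(\zeta_+-\zeta_-)$, so $\Gamma>1$ when $\alpha>\alpha'$. Repeating such a block and applying Theorem 1 gives a trajectory with $E(t)$ comparable to $\Gamma^{2t/T}$.

Such blocks always exist, because (4) can be satisfied near a turning point of $r$.

**Theorem 2.** *Let $\omega\ne0$ and let $r$ be nonconstant. For every nonempty open set of directions there are $\vartheta,\mathcal E_0,C>0$ with the following property. Let $\mathcal E\in C^1[0,\infty)$ satisfy $\mathcal E\ge\mathcal E_0$ and $|\dot{\mathcal E}|\le\vartheta\mathcal E$. Then from every interior point of the rectangle there starts a trajectory, with initial direction in the given set, such that*
$$C^{-1}\mathcal E(t)\le E(t)\le C\,\mathcal E(t)\qquad\text{for all }t\ge0 .$$
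*In particular, there are trajectories with $E(t)$ comparable to $e^{\vartheta t}$.*

*Proof.* Fix an open interval $Z\subset(0,\infty)$. We first construct blocks with $\zeta_+\in Z$.

The derivative $\dot\rho$ vanishes wherever $r=r_{\max}$. By compactness, each odd resonance $\alpha$ has a number $r_\alpha\in(r_{\min},r_{\max})$ such that the upper inequality in (4) holds whenever $r>r_\alpha$. Put
$$Z_\alpha=(\alpha/r_{\max}^2,\ \alpha/r_\alpha^2).$$
Odd resonances are dense in $(0,\infty)$. Choose $\alpha'$ with $\alpha'/r_{\max}^2\in Z$, and then $\alpha$ with $\alpha/r_{\max}^2\in Z\cap Z_{\alpha'}$. Then $\alpha>\alpha'$, and $Z\cap Z_\alpha\cap Z_{\alpha'}$ is a nonempty open interval.

By Sard's theorem, this interval contains a point $\zeta_0$ for which $\alpha/\zeta_0$ and $\alpha'/\zeta_0$ are regular values of $r^2$. Fix a time in $(0,T)$ at which $r=r_{\max}$. Each of the two values is taken with $\dot\rho>0$ before that time, and with $\dot\rho<0$ after it.

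For $\zeta_-<\zeta_0<\zeta_+$ close to $\zeta_0$, we therefore get a block (13) with $\Gamma>1$. Interchanging $\alpha$ and $\alpha'$ gives a second block with multiplier $\Gamma^{-1}$. Both start and end at $\zeta=\zeta_+$, so they can be joined in any order.

Set $\vartheta=2T^{-1}\log\Gamma$ and $e_i=\log\big(|P(iT)|^2/\mathcal E(iT)\big)$. Start with $e_0=0$. Use the first block when $e_i\le0$ and the second otherwise. By induction, $|e_i|\le4\log\Gamma$, so $|P|^2$ is comparable to $\mathcal E$. For large $\mathcal E_0$, Theorem 1 gives the required trajectory.

Its initial velocity is $(\sigma_1I_1/\ell_1,\ \sigma_2I_2/\ell_2)+O(1)$. The signs $\sigma_i$ can be prescribed by choosing the lift $x^0$ of the initial point. The modulus of the slope tends to $r(0)\zeta_+$ as $\mathcal E_0\to\infty$. Since $Z$ was arbitrary, the direction can be placed in the given set. ∎

## V. The maximal rate of acceleration

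Define
$$\Lambda=\sup_{\text{trajectories}}\ \limsup_{t\to\infty}\frac{\log(1+E(t))}{t}.$$
By Proposition 1 and Theorem 2, **$\Lambda>0$ if and only if $\omega\ne0$ and $r$ is nonconstant.** To bound $\Lambda$ from above, we show that all fast trajectories obey a weak form of the rules of Section III.

**Lemma 1.** *Take a sequence of trajectories on $[t_0,t_0+T]$ with $N=|I(t_0)|\to\infty$. Along a subsequence, $I/N$ converges uniformly to a nowhere vanishing Lipschitz curve $P$. Either one component of $P$ vanishes identically, or neither has a zero. In the second case, $\zeta=|P_2/P_1|$ satisfies, at almost every time, either $\dot\zeta=0$ or*
$$\dot\zeta/\zeta=-2\dot\rho\quad\text{and}\quad|\dot\rho|\le|\omega|(r+1/r). \tag{14}$$

*Proof.* The bound $|\dot I|\le C(1+|I|)$ gives compactness, and also $P\ne0$. Pass to a subsequence along which $\sigma_1\sigma_2$ converges weakly-$*$ in $L^\infty$ to some $\mu$. Then $\dot P=\beta\mu v^\perp$, where $v=G^{-1}P$.

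Consider a time $t$ with $v_1v_2\ne0$. Put $\mu_0=0$ if $v_2/v_1$ is irrational, and $\mu_0=1/(mn)$ if $|v_2/v_1|=m/n$. Given $\eta>0$, there is a length such that $\sigma_1\sigma_2$ has mean at most $\mu_0+\eta$ in modulus on every segment of that length in the direction $v(t)$. This follows from uniform equidistribution in the irrational case, and from Appendix A in the rational case.

Near the time $t$, and for large $N$, the trajectory splits into arcs that are $C^1$-close to such segments. These cross the grid transversally, so $|\mu|\le\mu_0+2\eta$ almost everywhere near $t$. Hence $|\mu(t)|\le\mu_0$ at Lebesgue points.

Thus $\dot P=0$ almost everywhere on the set of irrational slopes. On each level set $\zeta r^2=m/n$, the derivative of $\zeta r^2$ vanishes almost everywhere, so $\dot\zeta/\zeta=-2\dot\rho$ there. The calculation (5) applies with $\lambda=|\beta\mu|\nu\le|\beta|\nu/(mn)$, and gives the inequality in (14).

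Finally, $|\dot\zeta/\zeta|\le2|\dot\rho|$ wherever $P_1P_2\ne0$. This prevents either component from reaching zero. ∎

**Theorem 3.** *Suppose that $\dot\rho$ vanishes exactly twice per period. Put*
$$R=\frac{r_{\max}}{r_{\min}},\qquad \Lambda_*=\frac2T\log\frac{(1+R)^2}{4R}.$$

(a) *For every $\omega$, $\Lambda\le\Lambda_*$.*

(b) *$\Lambda\to\Lambda_*$ as $|\omega|\to\infty$.*

(c) *If $r_{\max}=m/n$ and $r_{\min}=m'/n'$ are ratios of odd integers in lowest terms, then $\Lambda=\Lambda_*$ whenever $2|\omega|>\max(mn,m'n')\max|\dot\rho|$.*

(d) *If both extrema of $\rho$ are nondegenerate, then $\Lambda=O(\omega^2)$ as $\omega\to0$.*

By rescaling time, the limit in (b) also describes slowing down the walls at fixed $\omega\neq0$.

*Proof.* Start the period at the time $t_0$ when $\rho$ passes upward through the midpoint of its range. For a limit curve $P$ from Lemma 1, let $W_P$ be the function $W$ with $I$ replaced by $P$.

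Suppose that the increment of $\log W_P$ over the period is at most $A\ge0$ for all limit curves. By Lemma 1, for each $\eta>0$, every trajectory with sufficiently large $W(t_0)$ gains at most a factor $e^{A+\eta}$ over the period. Trajectories with smaller $W(t_0)$ remain uniformly bounded during it. Iterating gives $\Lambda\le A/T$.

If a component of $P$ vanishes, (2) shows that the increment is $\pm\oint\dot\rho\,dt=0$. Otherwise put $u=\log(r\zeta)$. By (2) and Lemma 1,
$$\frac d{dt}\log W_P=\dot\rho\tanh u,\qquad|\dot u|=|\dot\rho|. \tag{15}$$

(a) Put $D=\log R$. Consider the part of the period in which $\rho$ goes from the midpoint to its maximum and back. Let $u_0$ be the value of $u$ at the maximum. At both times when $\rho=\rho_{\max}-\xi$, we have $|u-u_0|\le\xi$. The increment of $\log W_P$ is therefore at most
$$\int_0^{D/2}\big[\tanh(u_0+\xi)-\tanh(u_0-\xi)\big]d\xi=\int_0^{D/2}\frac{\sinh2\xi\;d\xi}{\cosh^2u_0+\sinh^2\xi}\le2\log\cosh\frac D2 .$$
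The part around the minimum obeys the same bound. So we may take $A=4\log\cosh(D/2)=T\Lambda_*$.

(b), (c) Choose odd resonances $\alpha>\alpha'$ and numbers $\zeta_\pm$ with
$$\alpha/r_{\max}^2<\zeta_-<\zeta_+<\alpha'/r_{\min}^2 . \tag{16}$$
Then the four values $\alpha/\zeta_\pm$, $\alpha'/\zeta_\pm$ lie in $(r_{\min}^2,r_{\max}^2)$, so the two monotone intervals needed for (13) exist. The bracket in (4) is at least $2/(mn)$. Hence (4) holds on both intervals if $2|\omega|>\max(mn,m'n')\max|\dot\rho|$, and in that case $\Lambda\ge2T^{-1}\log\Gamma$.

Now let $\alpha\to r_{\max}$, $\alpha'\to r_{\min}$, $\zeta_-\to1/r_{\max}$ and $\zeta_+\to1/r_{\min}$, subject to (16). Then
$$\Gamma\to\frac{(1+R)(1+1/R)}4=\frac{(1+R)^2}{4R}.$$
With (a), this proves (b). In case (c) we keep $\alpha=r_{\max}$ and $\alpha'=r_{\min}$ fixed, so the condition on $\omega$ does not change in the limit.

(d) Write (15) as
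$$\frac d{dt}\log W_P=\frac d{dt}\log\cosh u-\frac{\dot\zeta}{\zeta}\tanh u .$$
Over a period, $u$ and $\log\zeta$ have equal increments. By (14), the increment of $\log W_P$ is thus at most
$$2\oint|\dot\zeta/\zeta|\,dt\le4\int_{\{|\dot\rho|\le C|\omega|\}}|\dot\rho|\,dt=O(\omega^2).\qquad∎$$

**Example.** Take the parameters of Fig. 2 in [10]:
$$r=\frac{1-0.1\cos\varepsilon t}{1.4\,(1+0.3\cos\varepsilon t)},\qquad\omega=0.45\,\varepsilon .$$
Then $r_{\min}=45/91$, $r_{\max}=55/49$, and
$$|\dot\rho|\le\frac{0.4\,\varepsilon|\sin\varepsilon t|}{0.97-0.2|\cos\varepsilon t|}<0.43\,\varepsilon .$$
For the resonances $3{:}1$ and $1{:}1$, the bracket in (4) exceeds 1 throughout the period. The values $\alpha=3$, $\alpha'=1$, $\zeta_-=2.4$, $\zeta_+=4$ satisfy (16) and give $\Gamma=221/205$. With Theorem 3(a) for $R=143/63$, the maximal asymptotic energy gain per period satisfies
$$1.16<e^{\Lambda T}<1.39 .$$

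## VI. Conclusion

The possibility of unlimited acceleration in this billiard was left open in [8] and supported numerically in [10]. We have proved that it occurs, at an exponential rate, for every nonzero rotation and every nonconstant periodic aspect ratio. In all other cases the energy grows at most quadratically. The confinement to a single resonance sector described in [10] does not stop these trajectories, because at high energy even weak resonances can capture the particle near a turning point of the aspect ratio.

Accelerating trajectories start from every interior position and from a dense set of directions. We make no claim about their measure, so the hypothesis of [8] that a majority of initial conditions reach arbitrarily high speed remains open. We also do not decide whether unbounded growth occurs in a rotating rectangle of constant shape and varying size.

## Appendix

### A. Fourier series

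We have $\sigma(x)=\frac4\pi\sum_{j\text{ odd}}j^{-1}\sin\pi jx$. In the mean of $\sigma(x_1+n\theta)\,\sigma(x_2+m\theta)$ over $0\le\theta\le2$, only harmonics $j_1,j_2$ with $j_1n=j_2m$ contribute. Since $m,n$ are coprime, this means $j_1=jm$ and $j_2=jn$, with $j,m,n$ all odd. The mean is therefore zero for a resonance that is not odd. For an odd resonance, Parseval's identity gives
$$\bar\sigma(c)=\frac8{\pi^2mn}\sum_{j\text{ odd}}\frac{\cos\pi jc}{j^2},\qquad c=mx_1-nx_2 .$$
Since $\sum_{j\text{ odd}}j^{-2}=\pi^2/8$, this proves (3). Negative slopes are covered by the oddness of $\sigma$.

### B. Existence and variation of the minimizer

On a sublevel set of $\mathcal A$, the bound $|\beta s_1\dot s_2|\le C|\dot x|$ shows that $x$ is bounded in $H^1$. The terms $\lambda_j|\varphi_j-c_j|$ then leave finitely many choices for the $c_j$. If a sequence of paths converges weakly in $H^1$, then $s_1$ converges uniformly and $\dot s_2$ converges weakly in $L^2$. Thus $\mathcal A$ is weakly lower semicontinuous and attains its minimum.

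Let $h$ be smooth with compact support in $(0,MT)$, and put $s_i^\eta=s(x_i+\eta h_i)$. Integration by parts gives
$$\int\beta\,(s_1^\eta\dot s_2^\eta-s_1\dot s_2)=\int\beta\,(s_1^\eta-s_1)\,\dot s_2^\eta-\int(\beta s_1)^{\textstyle\cdot}\,(s_2^\eta-s_2). \tag{17}$$
This is at most $C|\eta|\int|h|\,(1+|\dot x|+|\eta\dot h|)$ in modulus. The remaining non-kinetic terms of $\mathcal A$ are Lipschitz in $x$, with constant at most $C|P|$. Minimality for both signs of $\eta$ gives
$$\Big|\int(I-P)\cdot\dot h\Big|\le C\int(|P|+|\dot x|)\,|h| .$$
Hence $I$ is absolutely continuous and $|\dot I|\le C(|P|+|I|)$.

Once both components of $\dot x$ are known to be positive, the path meets the grid only finitely often. We can then divide (17) by $\eta$ and pass to the limit by dominated convergence. Together with $U$, this term contributes $\int F\cdot h$ to the first variation. The terms containing $\lambda_j$ cancel the contribution of $\dot P$, by (5). Letting $\eta\downarrow0$, we obtain
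$$\int(\dot I-F)\cdot h\le\sum_j2Q_j\int_{\Omega_j}\Big[\mathbf 1_{\{\varphi_j>c_j\}}\,k_j\cdot h+\mathbf 1_{\{\varphi_j=c_j\}}\,(k_j\cdot h)_+\Big].$$
By density this holds for all $h\in L^1$. Testing with directions parallel and perpendicular to $k_j$, with both signs, gives (11) and the stated properties of $\gamma_j$.
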